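\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Rigid Complexes via Jet Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{commutative rings, principal parts, dualizing complexes, rigid complexes, formal schemes.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathsf{D}}
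\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\ot}{\otimes}
\newcommand{\lt}{\otimes^{\mathrm{L}}}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\begin{abstract}
Let $\K$ be a noetherian ring and $A$ a flat noetherian $\K$-algebra. The \emph{jet algebra} $P$ of $A$ is a separated completion of $A \ot_\K A$ along the diagonal. Assume that $P$ is noetherian, and that the residue fields of $A$ satisfy a mild condition. We prove that $A \lt_P \RHom_A(P,A)$ is a rigid complex, essentially the only one, and that it is dualizing if $\K$ is Gorenstein of finite dimension.

The algebra need not be essentially of finite type, and no embedding into a regular ring is assumed. One construction thus covers algebraic, adic, analytic, affinoid and $F$-finite algebras. It shows that every noetherian domain with a finitely generated module of absolute differentials has a dualizing complex, and that every noetherian $p$-adic formal scheme with $F$-finite special fiber has a canonical one.
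\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A commutative noetherian ring need not have a dualizing complex. When it has one, that complex is determined only up to a shift and a twist, so dualizing complexes need not glue. Van den Bergh \cite{VdB} removed the ambiguity by imposing the rigidity equation
\begin{equation} \label{eq:vdb}
M \cong \RHom_{A \ot_\K A}(A, M \lt_\K M) .
\end{equation}
Yekutieli and Zhang \cite{YZ} brought this equation to commutative algebras over a base ring $\K$, as a foundation for Grothendieck duality. They solved it when $A$ is essentially of finite type over a regular ring of finite dimension. Their theory was completed and extended, still for algebras essentially of finite type, in \cite{AILN, AIL, Ye2}.

Many rings in geometry are not essentially of finite type over a natural base. Each such class has its own construction of a dualizing complex, which starts from local embeddings into regular rings. See \cite{RR} for complex analytic spaces, \cite{vdP} for rigid analytic spaces, and \cite{Ye1, LNS} for formal schemes formally of finite type over a base. Gabber \cite{Ga} proved that an $F$-finite noetherian ring is a quotient of a regular ring. Bhatt, Blickle, Schwede and Tucker \cite{BBST} recently built on this to obtain a canonical dualizing complex on every $F$-finite noetherian scheme, and characterized it as the unit of a $!$-tensor product. Lyu \cite{Ly} showed that an $I$-adically complete noetherian ring $A$ has a dualizing complex if $A/I$ has one; that complex is not canonical.

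The purpose of this paper is to give an intrinsic condition on $A$, in any characteristic, that produces a dualizing complex and makes it canonical.

Equation (\ref{eq:vdb}) cannot be used as it stands. It fails already for $M = A$ when $A$ is an infinite separable algebraic extension of a field $\K$, since the diagonal ideal then has zero annihilator. We replace $A \ot_\K A$ by a smaller ring. Let $\cP^n$ be the module of principal parts of order $n$ of $A$ over $\K$. Let $P^n$ be its quotient by $\bigcap \m^r \cP^n$, where $\m$ runs over the maximal ideals of $A$ and $r \geq 1$. The \emph{jet algebra} of $A$ is $P := \varprojlim P^n$.

We call $A$ \emph{jet-finite} if $P$ is noetherian, and if every residue field $A/\m$ either lies over a perfect residue field of $\K$ or is finitely generated over the one below it. The first condition says that for each $n$ there is a universal differential operator of order $\leq n$ from $A$ to finitely generated modules. For $n = 1$ this is the existence of a universally finite module of differentials \cite{SS, Ku}. The second condition is empty when $\K$ is $\Z$ or a perfect field. Jet-finite algebras include:
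\begin{itemize}
\item algebras essentially of finite type over $\K$;
\item analytic local algebras and affinoid algebras over a complete valued field;
\item for $\K = \Z$ or a perfect field, all noetherian algebras that are complete along an ideal $I$, possibly zero, with $\Omega^1_{(A/I)/\K}$ finitely generated.
\end{itemize}
The last class contains the $F$-finite rings and their $p$-adic analogues.

\begin{thm} \label{thm:0exist}
Let $\K$ be a noetherian ring and let $A$ be a flat jet-finite $\K$-algebra. Then
\[ R_{A/\K} := A \lt_P \RHom_A(P, A) \]
is bounded, has finitely generated cohomology, and has finite flat dimension over $\K$. If $D$ is a dualizing complex over $\K$, then $D \lt_\K R_{A/\K}$ is a dualizing complex over $A$.
\end{thm}

The proof is in Section \ref{sec:exist}. A domain is flat over $\Z$ or over $\F_p$. So Theorem \ref{thm:0exist} and Kawasaki's theorem \cite{Ka} have the following consequence.

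\begin{cor} \label{cor:0}
Let $A$ be a jet-finite algebra over a field, or a noetherian domain such that $\Omega^1_{A/\Z}$ is finitely generated. Then $A$ has a dualizing complex. Hence it is a quotient of a Gorenstein ring of finite Krull dimension.
\end{cor}

Let $p_1, p_2 : A \to P$ be the two projections. For a complex $M$ of $A$-modules define
\[ \Sq_A M := \RHom_P(A, p_1^* M \lt_P p_2^* M) . \]
A \emph{rigid complex} is a pair $(M, \rho)$, where $M$ is bounded, has finitely generated cohomology and finite flat dimension over $\K$, and $\rho : M \iso \Sq_A M$ is an isomorphism. For flat algebras essentially of finite type this agrees with the notion in \cite{YZ}.

\begin{thm} \label{thm:0rigid}
Let $A$ be as in Theorem \textup{\ref{thm:0exist}}. Then $R_{A/\K}$ has a rigidifying isomorphism. If $\opn{Spec} A$ is connected, every nonzero rigid complex is isomorphic to $R_{A/\K}$ by a unique rigid isomorphism.
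\end{thm}

See Theorem \ref{thm:rigid}. Uniqueness makes the rigid complexes functorial.

\begin{thm} \label{thm:0funct}
Let $A \to B$ be a homomorphism of flat jet-finite $\K$-algebras.
\begin{enumerate}
\item If it is finite, there is a canonical isomorphism $R_{B/\K} \cong \RHom_A(B, R_{A/\K})$.
\item If it is jet-\'etale, there is a canonical isomorphism $R_{B/\K} \cong B \ot_A R_{A/\K}$.
\end{enumerate}
These isomorphisms are transitive, and compatible with each other.
\end{thm}

Jet-\'etale homomorphisms are defined in Section \ref{sec:flat}. They include those given by inclusions of affine opens of formal schemes, and by affinoid subdomains. The theorem summarizes Theorems \ref{thm:finite} and \ref{thm:etale}. Flat homomorphisms essentially of finite type are treated in Theorem \ref{thm:tensor}.

It follows that the rigid complexes glue. In mixed characteristic we can also remove the flatness assumption.

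\begin{thm} \label{thm:0padic}
Let $X$ be a noetherian $p$-adic formal scheme such that $X \ot \F_p$ is $F$-finite. Then $X$ has a canonical dualizing complex, compatible with open immersions and finite morphisms.
\end{thm}

This is Theorem \ref{thm:padic}. It extends the existence theorem of \cite{BBST} to mixed characteristic. Even locally, $X$ is not required to be formally of finite type over a fixed base.

Two limitations should be stated. Outside Theorem \ref{thm:0padic} we assume flatness over $\K$, which is automatic over a field; for this reason the DG algebras of \cite{YZ} do not appear. Also, we compare our complexes with the twisted inverse image $f^!$ only for affine morphisms, while \cite{BBST} treats all morphisms of finite type in characteristic $p$.

Several ideas come from earlier work. The formula for $R_{A/\K}$ is modeled on the formula $A \lt_{A \ot_\K A} \RHom_\K(A,A)$ for the relative dualizing complex of a flat algebra essentially of finite type \cite{AILN, ILN}; see also \cite{Ji}. Proposition \ref{prop:reduction} is the analogue of the reduction theorem of \cite{AILN}, and the uniqueness argument is that of \cite{AIL}. The use of rigidity to normalize traces is from \cite{YZ}. The new ingredient is the flatness theorem for the jet algebra in Section \ref{sec:local}, which takes the place of an embedding.

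\tableofcontents

\section{Jet Algebras} \label{sec:jets}

All rings are commutative. The base ring $\K$ is noetherian, and $A$ is a noetherian $\K$-algebra. A finite module is a finitely generated one. We write $\D(A)$ for the derived category, and $\Dbf(A)$ for the subcategory of complexes with bounded finite cohomology.

For an $A$-module $N$ let $N^\circ := \bigcap \m^r N$, the intersection over all maximal ideals $\m$ and all $r \geq 1$. If $N$ is finite then $N^\circ = 0$, by Krull's intersection theorem. So every homomorphism from $N$ to a finite module kills $N^\circ$.

Let $A^\e := A \ot_\K A$, with coprojections $p_1, p_2$ and diagonal ideal $J = J_A$. Put $\cP^n_A := A^\e / J^{n+1}$. Unless stated otherwise, an $A^\e$-module is viewed as an $A$-module through $p_1$. For an ideal $I \subset A$ we have
\begin{equation} \label{eq:swap}
p_2(I)^{r+n} \cP^n_A \subset p_1(I)^r \cP^n_A ,
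\end{equation}
and likewise with $p_1$ and $p_2$ exchanged. Thus $\cP^n_A / I^r \cP^n_A$ depends only on $A / I^{r+n}$, and the ideal $(\cP^n_A)^\circ$ is stable under exchange of the two factors.

\begin{dfn} \label{dfn:jet}
Let $P^n_A := \cP^n_A / (\cP^n_A)^\circ$. The \emph{jet algebra} of $A$ over $\K$ is $P = P_A := \varprojlim P^n_A$. We say that $A$ is \emph{jet-finite} over $\K$ if:
\begin{enumerate}
\item[(a)] Every $P^n_A$ is a finite $A$-module.
\item[(b)] For every maximal ideal $\m \subset A$, with contraction $\q \subset \K$, either the residue field $k(\q)$ is perfect, or $A/\m$ is a finitely generated field extension of $k(\q)$.
\end{enumerate}
\end{dfn}

We also write $J$ for the kernel of the augmentation $P \to A$. A \emph{presentation} of $P$ is a surjection of $A$-algebras $Q = A\ps{\xi_1, \ldots, \xi_n} \to P$ that sends the variables into $J$.

\begin{lem} \label{lem:noeth}
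Condition \textup{(a)} holds if and only if $P$ is noetherian. In this case:
\begin{enumerate}
\item $P$ is $J$-adically complete, $P/J^{n+1} = P^n_A$, and $P$ has a presentation.
\item The maximal ideals of $P$ are the preimages $\M$ of the maximal ideals $\m$ of $A$. Writing $\M$ also for the preimage of $\m$ in $A^\e$, we have $P / \M^r = A^\e / \M^r$ for all $r$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P$ is noetherian, then $P^n_A$ is a noetherian nilpotent thickening of $A$, hence a finite $A$-module.

Assume (a). The quotient of $P^{n+1}_A$ by $J^{n+1}$ is a finite quotient of $\cP^n_A$, so it is a quotient of $P^n_A$. It also maps onto $P^n_A$, so the two coincide. By \cite[$0_{\mathrm{I}}$, 7.2.7 and 7.2.8]{EGA}, the ring $P$ is noetherian and $J$-adically complete, with $P/J^{n+1} = P^n_A$. Generators of $J$ give a presentation.

The ideal $J$ lies in the Jacobson radical of $P$, which gives the description of the maximal ideals. Finally $A^\e / \M^r$ is a quotient of $\cP^{r-1}_A$ killed by $\m^r$, and therefore is a quotient of $P^{r-1}_A$.
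\end{proof}

\begin{prop} \label{prop:examples}
\begin{enumerate}
\item Suppose $A$ is $I$-adically complete and $\Omega^1_{(A/I)/\K}$ is finite. Then \textup{(a)} holds, and $P^n_A$ is the $I$-adic completion of $\cP^n_A$.
\item Suppose $x_1, \ldots, x_d \in A$ are elements whose differentials span $(A/\m) \ot_A \Omega^1_{A/\K}$ for every maximal ideal $\m$. Suppose there is a $\K$-algebra homomorphism $\tau : A \to A\ps{\xi_1, \ldots, \xi_d}$ with $\tau(a) \equiv a \bmod (\xi)$ and $\tau(x_i) = x_i + \xi_i$. Then \textup{(a)} holds, and $P \cong A\ps{\xi}$.
\item Let $A$ be jet-finite and let $f : A \to B$ be finite. Then $B$ is jet-finite, and $P_B$ is the $J_B$-adic completion of the finite $P_A$-algebra
\[ C_f := P_A \ot_{A^\e} B^\e = B \ot_A P_A \ot_A B . \]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The conormal sequence shows that $\Omega^1_{A/\K} / I \Omega^1_{A/\K}$ is finite. Each $J^j / J^{j+1}$ is a quotient of $\opn{Sym}^j \Omega^1_{A/\K}$, so $\cP^n_A / I \cP^n_A$ is finite. Since $A$ is complete, the completion $N$ of $\cP^n_A$ is a finite module, generated by elements of $\cP^n_A$. The kernel $\bigcap I^r \cP^n_A$ of the surjection $\cP^n_A \to N$ lies in $(\cP^n_A)^\circ$, because $I$ lies in the Jacobson radical. Hence $N = P^n_A$.

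(2) The formula $a \ot b \mapsto a \tau(b)$ defines a homomorphism $\cP^n_A \to A[\xi]/(\xi)^{n+1}$. It has the section $\xi_i \mapsto 1 \ot x_i - x_i \ot 1$, and by hypothesis this section is surjective modulo every $\m$. So the kernel $N$ is a direct summand with $N = \m N$ for every $\m$. The quotient being finite, $N = (\cP^n_A)^\circ$.

(3) Maximal ideals of $B$ contract to maximal ideals of $A$. Hence $(\cP^n_A)^\circ$ maps into $(\cP^n_B)^\circ$. The quotient of $\cP^n_B$ by the ideal that this image generates is $C_f / J_B^{n+1} C_f$. It is a finite $B$-module, so it equals $P^n_B$. Condition (b) passes to finite extensions.
\end{proof}

\begin{exa} \label{exa:list}
Part (1) with $I = 0$ covers algebras essentially of finite type, and $F$-finite rings over $\K = \F_p$. With $I = (p)$ and $\K = \Z$, it covers $p$-adically complete noetherian rings $A$ such that $A/pA$ is $F$-finite.

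Now let $\K$ be a complete valued field, and let $A$ be a ring of convergent power series or a Tate algebra in the variables $x_i$. The quotients $A/\m^2$ are finite dimensional over $\K$ and are generated by the $x_i$. So part (2) applies, with $\tau$ the Taylor expansion. By part (3), all analytic local algebras and all affinoid algebras are jet-finite.
\end{exa}

\section{Flatness of the Jet Algebra} \label{sec:local}

Until the end of Section \ref{sec:rigid}, $A$ is a flat jet-finite $\K$-algebra. The homomorphism $A^\e \to P$ is not flat in general. We show that $P$ nevertheless has the flatness properties over $A$ that $A^\e$ has.

Fix a maximal ideal $\m \subset A$, with residue field $\kappa$ and contraction $\q \subset \K$. Put $k := k(\q)$. Let $\wh A$ and $\wh P$ be the completions at $\m$ and $\M$, and put
\[ \bar A := k \ot_\K \wh A , \qquad Y := \kappa \ot_{A, p_1} P = \kappa \ot_{\wh A, p_1} \wh P . \]
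The last equality holds because $\kappa \ot_A P$, being a quotient of $\kappa\ps{\xi}$, is already a complete local ring.

Formal smoothness of a local ring will refer to the topology of its maximal ideal.

\begin{lem} \label{lem:S}
There is a complete noetherian local flat $\K$-algebra $S$, and a surjection of $\K$-algebras $S \to \wh A$, with the following properties. Let $S_2$ be the completion of $S \ot_\K S$ along the kernel of $S \ot_\K S \to \kappa$.
\begin{enumerate}
\item The ring $\bar S := k \ot_\K S$ is regular.
\item As an $S$-algebra through $p_1$, we have $S_2 \cong S\ps{\eta_1, \ldots, \eta_N}$, with the $\eta_i$ in the kernel of the multiplication $S_2 \to S$.
\item The ring $Y_S := \kappa \ot_{S, p_1} S_2$ is flat over $\bar S$ through $p_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By condition (b), there is a local homomorphism $T = \K[y_1, \ldots, y_s]_\n \to A_\m$ such that $\n$ generates the maximal ideal of $A_\m$, and $\kappa$ is separable over the residue field $k'$ of $T$. Indeed, we can arrange $k' = k$ in the first case of (b), and $k' = \kappa$ in the second.

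By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA} there is a complete noetherian local flat $T$-algebra $S$ with $S / \n S = \kappa$. It is formally smooth over $T$, by \cite[$0_{\mathrm{IV}}$, 19.6.1 and 19.7.1]{EGA}, and hence over $\K$. So $S \to \kappa$ lifts to a $T$-algebra homomorphism $S \to \wh A$. This is surjective, since $\n$ generates the maximal ideal of $\wh A$. The ring $\bar S$ is flat over the regular ring $\bar T := k \ot_\K T$, and its closed fiber is a field. This proves (1).

The space $\Omega^1_{\kappa/\K}$ is a quotient of $P^1_A$, so it is finite dimensional. Hence so is $\kappa \ot_S \Omega^1_{S/\K}$. Therefore the kernel of $S \ot_\K S \to \kappa$ is finitely generated modulo its square, and $S_2$ is a complete noetherian local ring \cite[$0_{\mathrm{I}}$, 7.2.7 and 7.2.8]{EGA}. Lifting homomorphisms on one factor, or on both, shows that $S_2$ is formally smooth over $S$ through $p_1$, and also over $T \ot_\K T$.

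Choose $\eta_1, \ldots, \eta_N$ in the kernel of $S_2 \to S$ that give a basis of the cotangent space of $Y_S$. They define a surjection $S\ps{\eta} \to S_2$. By formal smoothness, the map $S_2 \to \kappa[\eta]/(\eta)^2$ lifts to an $S$-algebra homomorphism $S_2 \to S\ps{\eta}$, which is surjective. The composite is a surjective endomorphism of the noetherian ring $S\ps{\eta}$, so it is bijective. This proves (2).

The ring $T \ot_\K T$ is noetherian, so $S_2$ is flat over it by \cite[$0_{\mathrm{IV}}$, 19.7.1]{EGA}. Hence $Y_S = k' \ot_{T, p_1} S_2$ is flat over $k' \ot_\K T = k' \ot_k \bar T$, and therefore over $\bar T$ through $p_2$. Since $k' \lt_{\bar T} \bar S = \kappa$, we get
\[ \opn{Tor}^{\bar S}_1(\kappa, Y_S) = \opn{Tor}^{\bar T}_1(k', Y_S) = 0 . \]
The local criterion of flatness gives (3).
\end{proof}

Put $Q' := \wh A \ot_{S, p_1} S_2 = \wh A\ps{\eta}$. It is an $S$-algebra through $p_2$.

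\begin{lem} \label{lem:torind}
The $S$-module $\wh A$ has finite projective dimension, and
\[ Q' \lt_{S, p_2} \wh A \cong \wh P . \]
Moreover $\wh P$ is flat over $\wh A$ through $p_1$, and $Y$ is flat over $\bar A$ through $p_2$.
\end{lem}

\begin{proof}
Both $S$ and $\wh A$ are flat over $\K$, so $\bar S \lt_S \wh A = \bar A$. As $\bar S$ is regular, $\kappa \lt_S \wh A$ is bounded. Thus $\wh A$ has a finite free resolution $G$ over $S$.

By Lemma \ref{lem:noeth}(2) we have $\wh P = \varprojlim A^\e / \M^r$. Each $A^\e / \M^r$ is a quotient of $(A/\m^r) \ot_\K (A/\m^r)$. It follows that
\[ \wh P = \wh A \ot_{S, p_1} S_2 \ot_{S, p_2} \wh A = Q' \ot_{S, p_2} \wh A . \]

Now $Q' \ot_S G$ is a finite complex of finite free $Q'$-modules. Its reduction modulo the maximal ideal of $\wh A$ computes
\[ Y_S \lt_S \wh A = Y_S \lt_{\bar S} \bar A . \]
By Lemma \ref{lem:S}(3) this is concentrated in degree $0$. Apply \cite[Theorem 22.5]{Ma} to the differentials in turn, starting from the left. We find that $Q' \ot_S G$ has cohomology only in degree $0$, and that this cohomology is flat over $\wh A$. Lastly $Y = Y_S \ot_{\bar S} \bar A$ is flat over $\bar A$.
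\end{proof}

We write $p_i^* M := P \lt_{A, p_i} M$.

\begin{thm} \label{thm:flat}
Let $Q \to P$ be a presentation.
\begin{enumerate}
\item The homomorphisms $p_1, p_2 : A \to P$ are faithfully flat.
\item If $M \in \Dbf(A)$ has finite flat dimension over $\K$, then $p_2^* M$ is perfect over $Q$. In particular $P$ is perfect over $Q$, and $p_2^* M$ has finite flat dimension over $A$ through $p_1$.
\item If $M$ is a finite $A$-module that is flat over $\K$, then $p_2^* M$ is flat over $A$ through $p_1$.
\end{enumerate}
\end{thm}

\begin{proof}
Flatness of $p_1$ can be checked on the completions at maximal ideals, where it is Lemma \ref{lem:torind}. Flatness of $p_2$ follows by exchanging the factors. Both are split by the augmentation, which proves (1).

For $M \in \Dbf(A)$, Lemma \ref{lem:torind} gives
\[ \kappa \lt_{A, p_1} p_2^* M \cong Y \lt_{A, p_2} M \cong Y \ot_{\bar A} \bigl( k \lt_\K (\wh A \ot_A M) \bigr) . \]
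In case (3) this is concentrated in degree $0$, and the local criterion of flatness applies. In case (2) it is bounded, with finite cohomology over the regular ring $\kappa \ot_A Q = \kappa\ps{\xi}$. Hence $\kappa \lt_Q p_2^* M$ is bounded. So $p_2^* M$ is perfect at every maximal ideal of $Q$, and therefore is perfect, by \cite[Theorem 4.1]{AIL}.
\end{proof}

\section{Existence of Dualizing Complexes} \label{sec:exist}

Define
\[ R = R_{A/\K} := A \lt_P \RHom_A(P, A) \in \D(A) . \]
Here $P$ is an $A$-algebra through $p_1$, and $A$ is a $P$-algebra through the augmentation. For a presentation $Q = A\ps{\xi_1, \ldots, \xi_n} \to P$ put
\[ D_Q := \RHom_Q(P, Q)[n] . \]
By Theorem \ref{thm:flat}(2) this lies in $\Dbf(P)$.

\begin{lem} \label{lem:DQ}
\begin{enumerate}
\item There is an isomorphism $R \cong A \lt_P D_Q$.
\item Up to isomorphism, $D_Q$ does not depend on the presentation. The same holds for presentations of $\wh P$ over $\wh A$.
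\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Gamma$ be derived torsion with respect to $(\xi)$. It is computed by the \v{C}ech complex, so $A \lt_P \Gamma X \cong A \lt_P X$ for $X \in \D(P)$. The quotients $Q_r := Q/(\xi_1^r, \ldots, \xi_n^r)$ are finite free $A$-modules. Hence
\[ \Gamma \RHom_A(Q, A) \cong \varinjlim \opn{Hom}_A(Q_r, A) \cong \opn{H}^n_{(\xi)}(Q) \cong \Gamma Q[n] . \]
Since $P$ is perfect over $Q$, the functor $\RHom_Q(P, -)$ commutes with $\Gamma$. Therefore
\[ \Gamma \RHom_A(P, A) \cong \RHom_Q \bigl( P, \Gamma \RHom_A(Q, A) \bigr) \cong \Gamma D_Q \]
in $\D(P)$. Now apply $A \lt_P -$.

(2) Let $A\ps{\eta_1, \ldots, \eta_N} \to P$ be another presentation, and consider the combined one $Q'' = A\ps{\xi, \eta} \to P$. Choose $g_j \in (\xi) Q$ with the same image in $P$ as $\eta_j$. Then $Q'' \to P$ factors through $Q = Q''/(\eta_1 - g_1, \ldots, \eta_N - g_N)$. This is a quotient by a regular sequence, so $\RHom_{Q''}(Q, Q'')[N] \cong Q$. Adjunction gives $D_{Q''} \cong D_Q$. The situation is symmetric in the two presentations, and the same argument works over $\wh A$.
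\end{proof}

\begin{prop} \label{prop:R}
\begin{enumerate}
\item In the notation of Lemma \textup{\ref{lem:S}}, $\wh A \ot_A R \cong \RHom_S(\wh A, S)[N]$.
\item The complex $R$ lies in $\Dbf(A)$, and $A \to \RHom_A(R, R)$ is an isomorphism.
\item There is an isomorphism $D_Q \cong p_2^* R$ in $\D(P)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The completion of $Q$ at $(\m, \xi)$ and the ring $Q'$ both give presentations of $\wh P$. By flat base change and Lemma \ref{lem:DQ}(2), we have $\wh P \ot_P D_Q \cong \RHom_{Q'}(\wh P, Q')[N]$. By Lemma \ref{lem:torind} we may use base change along $p_2 : S \to Q'$, and we get
\begin{equation} \label{eq:localD}
\wh P \ot_P D_Q \cong \wh P \ot_{\wh A, p_2} \RHom_S(\wh A, S)[N]
\end{equation}
in $\D(\wh P)$. Apply $\wh A \lt_{\wh P} -$ and Lemma \ref{lem:DQ}(1).

(2) By Lemma \ref{lem:DQ}(1), the cohomology modules of $R$ are finite. Part (1) and (\ref{eq:localD}) give
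\begin{equation} \label{eq:localD2}
\wh P \ot_P D_Q \cong \wh P \ot_P p_2^* R
\end{equation}
at every maximal ideal. Since $D_Q$ is bounded and $p_2$ is faithfully flat, $R$ is bounded. After completion, the morphism $A \to \RHom_A(R,R)$ becomes the biduality morphism of the perfect $S$-complex $\wh A$. So it is an isomorphism.

(3) Put $L := \RHom_P(p_2^* R, D_Q)$. By (\ref{eq:localD2}), part (2) and flatness of $p_2$, the completion of $L$ at each maximal ideal is free of rank one in degree $0$, and the evaluation $L \lt_P p_2^* R \to D_Q$ becomes an isomorphism there. Thus $L$ is an invertible module, and $D_Q \cong L \ot_P p_2^* R$.

Applying $A \lt_P -$ gives $R \cong (L/JL) \ot_A R$. Applying $\RHom_A(R, -)$ then gives $L/JL \cong A$. As $J$ lies in the Jacobson radical of $P$, we conclude that $L \cong P$.
\end{proof}

For $M \in \Dbf(A)$ write $M^\dagger := \RHom_A(M, R)$.

\begin{prop} \label{prop:reflexive}
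Let $M \in \Dbf(A)$ have finite flat dimension over $\K$. Then $M^\dagger$ lies in $\Dbf(A)$ and has finite flat dimension over $\K$, and $M \cong M^{\dagger\dagger}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:R}(3) and flat base change,
\begin{equation} \label{eq:dagger}
p_2^* (M^\dagger) \cong \RHom_P(p_2^* M, D_Q) \cong \RHom_Q(p_2^* M, Q)[n] .
\end{equation}
By Theorem \ref{thm:flat}(2) this is perfect over $Q$. Hence it is bounded and has finite flat dimension over $\K$. The same holds for $M^\dagger$, which is a direct summand of it in $\D(\K)$. The faithfully flat functor $p_2^*$ turns $M \to M^{\dagger\dagger}$ into the biduality morphism of the perfect $Q$-complex $p_2^* M$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:0exist}}]
The first assertion is Proposition \ref{prop:reflexive} for $M = A$. It implies that $D \lt_\K R \in \Dbf(A)$. Since $\wh A$ is perfect over $S$, Proposition \ref{prop:R}(1) shows that the completion of $D \lt_\K R$ at $\m$ is $\RHom_S(\wh A, D \ot_\K S)[N]$. Therefore
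\[ \RHom_A(\kappa, D \lt_\K R) \cong \RHom_S(\kappa, D \ot_\K S)[N] \cong \RHom_{\bar S} \bigl( \kappa, \RHom_{\K_\q}(k, D_\q) \ot_k \bar S \bigr)[N] . \]
This is a shift of $\kappa$, because $D_\q$ is dualizing and $\bar S$ is regular. By \cite[V.3.4]{RD}, the complex $D \lt_\K R$ is dualizing at $\m$.

The local homomorphism $\bar A \to Y$ is flat, and $Y$ is a quotient of $\kappa\ps{\xi_1, \ldots, \xi_n}$. So $\dim \bar A \leq n$ for every $\m$, and $\dim A \leq \dim \K + n$. This is finite, since $\K$ has a dualizing complex. Over a ring of finite Krull dimension, a pointwise dualizing complex is dualizing \cite[V.8.2]{RD}.
\end{proof}

\begin{exa}
Condition (b) cannot be omitted. Let $\K := \F_p(s,t)$, let $\kappa$ be its perfect closure, and let $A := \kappa[y,z]/(y,z)^2$. Make $A$ a $\K$-algebra by $s \mapsto s + y$ and $t \mapsto t + z$. Then $\Omega^1_{A/\K} = 0$, so $P = A$ and $R = A$. But $A$ is not Gorenstein.
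\end{exa}

\section{The Squaring Operation and Rigid Complexes} \label{sec:rigid}

For $M, N \in \D(A)$ put $N \boxtimes M := p_1^* N \lt_P p_2^* M$. If both complexes are in $\Dbf(A)$ and $M$ has finite flat dimension over $\K$, then $N \boxtimes M \in \Dbf(P)$, by Theorem \ref{thm:flat}(2).

\begin{dfn}
The \emph{square} of $M$ is $\Sq_A M := \RHom_P(A, M \boxtimes M) \in \D(A)$. For a morphism $\phi$, we let $\Sq_A(\phi)$ be the morphism induced by $\phi \boxtimes \phi$.

A \emph{rigid complex} over $A$ is a pair $(M, \rho)$, where $M \in \Dbf(A)$ has finite flat dimension over $\K$, and $\rho : M \iso \Sq_A M$ is an isomorphism. A morphism $\phi : (M, \rho) \to (M', \rho')$ is \emph{rigid} if $\Sq_A(\phi) \circ \rho = \rho' \circ \phi$.
\end{dfn}

For $a \in A$, the element $p_1(a) p_2(a)$ acts on $\RHom_P(A, -)$ as $a^2$. Hence
\begin{equation} \label{eq:quadratic}
\Sq_A(a \phi) = a^2 \Sq_A(\phi) .
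\end{equation}
If $A$ is essentially of finite type, then $P$ is the $J$-adic completion of the noetherian ring $A^\e$. Flat base change then identifies $\Sq_A M$, for $M$ as in the definition of a rigid complex, with the right side of (\ref{eq:vdb}).

\begin{prop} \label{prop:reduction}
Let $M, N \in \Dbf(A)$, with $M$ of finite flat dimension over $\K$. Then
\[ \RHom_P(A, N \boxtimes M) \cong \RHom_A(M^\dagger, N) . \]
\end{prop}

\begin{proof}
Put $X := p_2^*(M^\dagger)$. It is perfect over $Q$, and $A \lt_P X \cong M^\dagger$. By Proposition \ref{prop:reflexive}, and (\ref{eq:dagger}) applied to $M^\dagger$, we have $p_2^* M \cong \RHom_Q(X, Q)[n]$ in $\D(P)$. Hence
\[ N \boxtimes M \cong N \lt_A \RHom_Q(X, Q)[n] \cong \RHom_Q(X, N \ot_A Q)[n] . \]
Adjunction gives
\[ \RHom_P(A, N \boxtimes M) \cong \RHom_Q(M^\dagger, N \ot_A Q)[n] \cong \RHom_A \bigl( M^\dagger, \RHom_Q(A, N \ot_A Q)[n] \bigr) . \]
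The Koszul complex on $\xi$ shows that $\RHom_Q(A, N \ot_A Q)[n] \cong N$.
\end{proof}

\begin{thm} \label{thm:rigid}
\begin{enumerate}
\item There is an isomorphism $\rho : R \iso \Sq_A R$.
\item The support of a rigid complex $(M, \rho_M)$ is open and closed. If it is all of $\opn{Spec} A$, then there is a unique rigid isomorphism $(M, \rho_M) \iso (R, \rho)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $M = N = R$ in Proposition \ref{prop:reduction}, and use $R^\dagger \cong A$.

(2) Put $E := M^\dagger$. Proposition \ref{prop:reduction} gives $M \cong \RHom_A(E, M)$. Let $\m$ be a maximal ideal with residue field $\kappa$. If $M_\m = 0$ then $E_\m = 0$. Otherwise the Laurent series
\[ \beta := \sum_i \dim_\kappa \opn{Tor}_i^A(\kappa, E)\, t^i , \qquad \mu := \sum_i \dim_\kappa \opn{Ext}^i_A(\kappa, M)\, t^i \]
satisfy $\mu \neq 0$ and, by adjunction, $\mu = \beta \mu$. So $\beta = 1$, and $E_\m \cong A_\m$. Thus $E$ is a finite projective module of rank at most one, with the same support as $M$. This support is open and closed.

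Assume it is all of $\opn{Spec} A$. Then $M \cong E^\dagger \cong E^{-1} \ot_A R$, and also $M \cong E^{-1} \ot_A M$. Applying $\RHom_A(R, -)$ gives $E^{-1} \cong E^{-2}$. So $E \cong A$, and there is an isomorphism $\psi : M \iso R$.

Since $\opn{End}(R) = A$, we have $\Sq_A(\psi) \circ \rho_M = u \rho \circ \psi$ for a unit $u \in A$. Every isomorphism $M \to R$ is $a \psi$ for a unit $a$. By (\ref{eq:quadratic}), it is rigid if and only if $a^2 u = a$, that is, $a = u^{-1}$.
\end{proof}

This proves Theorem \ref{thm:0rigid}. From now on $R_A$ denotes the rigid complex $(R_{A/\K}, \rho)$. It is unique up to a unique rigid isomorphism, whichever $\rho$ was chosen.

\section{Rigidity and Finite Homomorphisms} \label{sec:finite}

Let $f : A \to B$ be a finite homomorphism of flat jet-finite $\K$-algebras. Write $P = P_A$, and let $C = C_f$ be as in Proposition \ref{prop:examples}(3). In this section all complexes over $A$ and $B$ have bounded finite cohomology and finite flat dimension over $\K$. We put a subscript on $\boxtimes$ to indicate the ring.

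By Theorem \ref{thm:flat}(3), $C \cong p_1^* B \lt_P p_2^* B$, and $C$ is flat over $B$ through each projection. For a complex $N$ over $B$ put
\[ N \boxtimes_f N := N \lt_B C \lt_B N \in \Dbf(C) . \]
Its restriction to $P$ is $N \boxtimes_A N$. Its base change along the flat homomorphism $C \to P_B$ is $N \boxtimes_B N$. Since $P_B \ot_C B = B$, flat base change gives
\begin{equation} \label{eq:SqC}
\RHom_C(B, N \boxtimes_f N) \iso \Sq_B N .
\end{equation}

Given a morphism $\phi : N \to M$ in $\D(A)$, define $\Sq_f(\phi)$ to be the composite
\[ \Sq_B N \cong \RHom_C(B, N \boxtimes_f N) \to \RHom_P(A, N \boxtimes_A N) \to \Sq_A M . \]
The middle arrow is restriction along $P \to C$ and $A \to B$. The last arrow is induced by $\phi \boxtimes \phi$.

If $M$ and $N$ are rigid complexes, we call $\phi$ a \emph{rigid trace} if $\Sq_f(\phi) \circ \rho_N = \rho_M \circ \phi$. We call $\phi$ \emph{nondegenerate} if the adjoint morphism $N \to \RHom_A(B, M)$ is an isomorphism.

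\begin{lem} \label{lem:trans}
Let $g : B \to B'$ be another such homomorphism, and let $\psi : N' \to N$ be a morphism in $\D(B)$, where $N'$ is a complex over $B'$. Then $\Sq_{gf}(\phi \psi) = \Sq_f(\phi) \circ \Sq_g(\psi)$.
\end{lem}

\begin{proof}
There are ring homomorphisms $P \to C_f \to C_{gf}$, and $C_g = P_B \ot_{C_f} C_{gf}$. Restricting in two steps, we see that $\Sq_{gf}(\phi\psi)$ is the composite
\[ \RHom_{C_{gf}}(B', N' \boxtimes_{gf} N') \to \RHom_{C_f}(B, N' \boxtimes_f N') \to \RHom_{C_f}(B, N \boxtimes_f N) \to \Sq_A M . \]
The last arrow is $\Sq_f(\phi)$. Base change along the flat homomorphism $C_f \to P_B$ identifies the composite of the first two arrows with $\Sq_g(\psi)$.
\end{proof}

\begin{lem} \label{lem:nondeg}
Let $N := \RHom_A(B, R_A)$, and let $\phi : N \to R_A$ be evaluation at $1$. Then $\Sq_f(\phi)$ is nondegenerate.
\end{lem}

\begin{proof}
Write $R = R_A$. By Proposition \ref{prop:reflexive}, $N = B^\dagger$ satisfies the conventions of this section. We claim that the morphism
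\[ \theta : N \boxtimes_f N \to \RHom_P(C, R \boxtimes_A R) \]
adjoint to $\phi \boxtimes \phi$ is an isomorphism. Using $C \cong p_1^* B \lt_P p_2^* B$, it is the composite of the evaluation morphisms
\[ N \lt_A p_2^* N \to \RHom_A(B, R \lt_A p_2^* N) \to \RHom_A \bigl( B, \RHom_P(p_2^* B, R \lt_A p_2^* R) \bigr) , \]
where $A$ acts through $p_1$.

The first is an isomorphism, because $B$ is finite over $A$ and $p_2^* N$ has finite flat dimension over $A$. For the second, recall that $p_2^* R \cong \RHom_Q(P, Q)[n]$, and that $P$ and $p_2^* B$ are perfect over $Q$. The morphism inside $\RHom_A(B, -)$ is thus identified with the isomorphism
\[ R \lt_A \RHom_Q(p_2^* B, Q)[n] \iso \RHom_Q(p_2^* B, R \ot_A Q)[n] . \]
This proves the claim.

Applying $\RHom_C(B, -)$ to $\theta$, and using (\ref{eq:SqC}), gives an isomorphism
\[ \Sq_B N \iso \RHom_P(B, R \boxtimes_A R) \cong \RHom_A(B, \Sq_A R) . \]
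By construction it is adjoint to $\Sq_f(\phi)$.
\end{proof}

\begin{thm} \label{thm:finite}
There is a unique nondegenerate rigid trace $\opn{Tr}_f : R_B \to R_A$. If $g : B \to B'$ is another finite homomorphism of flat jet-finite algebras, then $\opn{Tr}_{gf} = \opn{Tr}_f \circ \opn{Tr}_g$.
\end{thm}

\begin{proof}
Let $N$ and $\phi$ be as in Lemma \ref{lem:nondeg}. By that lemma there is a unique isomorphism $\rho_N : N \iso \Sq_B N$ that makes $\phi$ a rigid trace. For every maximal ideal $\n \subset B$ we have $\RHom_B(B/\n, N) \cong \RHom_A(B/\n, R_A) \neq 0$. So $N$ has full support.

The nondegenerate morphisms $R_B \to R_A$ are the composites $\phi \psi$, with $\psi : R_B \to N$ an isomorphism. By Lemmas \ref{lem:trans} and \ref{lem:nondeg}, $\phi\psi$ is a rigid trace if and only if $\psi$ is rigid. Theorem \ref{thm:rigid} says that there is exactly one such $\psi$.

The composite $\opn{Tr}_f \circ \opn{Tr}_g$ is nondegenerate by adjunction, and it is a rigid trace by Lemma \ref{lem:trans}. So it equals $\opn{Tr}_{gf}$.
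\end{proof}

\section{Rigidity and Flat Homomorphisms} \label{sec:flat}

\begin{dfn}
A homomorphism $A \to A'$ of flat jet-finite $\K$-algebras is \emph{jet-\'etale} if it is flat, and for every $n$ the homomorphism $\cP^n_A \to \cP^n_{A'}$ induces an isomorphism $A' \ot_A P^n_A \iso P^n_{A'}$.
\end{dfn}

\begin{lem} \label{lem:etale}
A homomorphism $A \to A'$ of flat jet-finite $\K$-algebras is jet-\'etale in each of the following cases.
\begin{enumerate}
\item Both rings are $I$-adically complete for an ideal $I \subset A$, the module $\Omega^1_{(A/I)/\K}$ is finite, and $A/I^r \to A'/I^r A'$ is \'etale for all $r$.
\item Every maximal ideal of $A'$ contracts to a maximal ideal of $A$, and the completed local rings at these ideals are isomorphic via $A \to A'$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases flatness follows from the local criterion.

In case (1), principal parts commute with \'etale base change. So by (\ref{eq:swap}), the map $A' \ot_A \cP^n_A \to \cP^n_{A'}$ is bijective modulo each $I^r$. Now use Proposition \ref{prop:examples}(1).

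In case (2), $(\cP^n_A)^\circ$ maps into $(\cP^n_{A'})^\circ$. By (\ref{eq:swap}), the resulting homomorphism of finite $A'$-modules is bijective modulo every power of every maximal ideal.
\end{proof}

Case (2) applies to affinoid subdomains \cite[7.2.2]{BGR}.

\begin{thm} \label{thm:etale}
Let $A \to A'$ be jet-\'etale.
\begin{enumerate}
\item The complex $A' \ot_A R_A$ has an induced rigid structure, and there is a unique rigid isomorphism $A' \ot_A R_A \iso R_{A'}$. These isomorphisms are transitive.
\item Let $f : A \to B$ be finite, with $B$ flat over $\K$, and let $f' : A' \to B' := A' \ot_A B$ be its base change. Then $B \to B'$ is jet-\'etale, and the isomorphisms of part \textup{(1)} identify $1 \ot \opn{Tr}_f$ with $\opn{Tr}_{f'}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $A\ps{\xi} \to P_A$ be a presentation. The ring $A'\ps{\xi} \ot_{A\ps{\xi}} P_A$ is $\xi$-adically complete, and its truncations are the rings $A' \ot_A P^n_A$. So it equals $P_{A'}$. Since $A\ps{\xi} \to A'\ps{\xi}$ is flat, $P_A \to P_{A'}$ is flat, and $P_{A'} \ot_{P_A} A = A'$. Flat base change gives an isomorphism
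\begin{equation} \label{eq:etaleSq}
A' \ot_A \Sq_A M \iso \Sq_{A'}(A' \ot_A M)
\end{equation}
for $M \in \Dbf(A)$ of finite flat dimension over $\K$. It is natural in $M$ and transitive in $A \to A'$. Thus $A' \ot_A R_A$ is a rigid complex with full support. Theorem \ref{thm:rigid} gives the isomorphism, and its uniqueness gives transitivity.

(2) We have $C_{f'} = P_{A'} \ot_{P_A} C_f$. The diagonal ideal of this ring is generated by $J_B$ and $J_{A'}$, and $J_{A'} P_{A'} = J_A P_{A'}$. So it is generated by $J_B$. By Proposition \ref{prop:examples}(3),
\[ P^n_{B'} = P_{A'} \ot_{P_A} P^n_B = A' \ot_A P^n_B = B' \ot_B P^n_B . \]
Hence $B \to B'$ is jet-\'etale.

Each arrow in the definition of $\Sq_{f'}(1 \ot \phi)$ is the base change, along $P_A \to P_{A'}$, of the corresponding arrow for $\Sq_f(\phi)$. So $1 \ot \opn{Tr}_f$ is a rigid trace. It is nondegenerate because $A \to A'$ is flat. By Theorem \ref{thm:finite} it equals $\opn{Tr}_{f'}$.
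\end{proof}

The proof of Theorem \ref{thm:0funct} is now complete. Next we relate our complexes to the usual twisted inverse image. If $B$ is flat and essentially of finite type over $A$, then $R_{B/A}$ is defined, with $A$ as the base ring. It is the usual relative dualizing complex, since that complex is rigid and has full support \cite{AILN, AIL}.

\begin{thm} \label{thm:tensor}
Assume that the residue fields of $\K$ are perfect, that $A$ is flat over $\K$, and that $\Omega^1_{A/\K}$ is finite. Let $B$ be a flat $A$-algebra essentially of finite type. Then $R_{B/A} \lt_A R_{A/\K}$ has an induced rigid structure relative to $\K$, and there is a unique rigid isomorphism
\[ R_{B/A} \lt_A R_{A/\K} \iso R_{B/\K} . \]
\end{thm}

\begin{proof}
Here $P^n_A = \cP^n_A$ and $P^n_B = \cP^n_B$. So $P_B$ is the $J_B$-adic completion of the flat noetherian $P_A$-algebra $B \ot_A P_A \ot_A B$. Thus $P_A \to P_B$ is flat, and $P' := P_B \ot_{P_A} A$ is the jet algebra of $B$ over $A$.

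Put $L := R_{B/A}$ and $M := R_{A/\K}$. Let $\Lambda := L \boxtimes_B L \in \D(P_B)$, and let $\Lambda' := \Lambda \lt_{P_A} A \in \D(P')$. Then $\RHom_{P'}(B, \Lambda')$ is the square of $L$ relative to $A$, which is identified with $L$. Since $L$ has finite flat dimension over $A$, the complex $\Lambda$ has finite flat dimension over $P_A$. Therefore
\[ \begin{aligned}
\Sq_B(L \lt_A M) & \cong \RHom_{P'} \Bigl( B, \RHom_{P_A} \bigl( A, \Lambda \lt_{P_A} (M \boxtimes_A M) \bigr) \Bigr) \\
& \cong \RHom_{P'}(B, \Lambda' \lt_A \Sq_A M) \cong \RHom_{P'}(B, \Lambda' \lt_A M) .
\end{aligned} \]

For $M' \in \Dbf(A)$ consider the evaluation morphism
\[ \RHom_{P'}(B, \Lambda') \lt_A M' \to \RHom_{P'}(B, \Lambda' \lt_A M') . \]
It is an isomorphism if $M'$ is perfect. By Proposition \ref{prop:reduction} for the $A$-algebra $B$, both sides are isomorphic to $L \lt_A M'$. So both functors have finite cohomological amplitude. Approximating $M'$ by truncations of a free resolution, we see that the evaluation morphism is always an isomorphism.

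Taking $M' = M$ gives a rigid structure on $L \lt_A M$. This complex has finite flat dimension over $\K$ and full support, so Theorem \ref{thm:rigid} applies.
\end{proof}

Any homomorphism $f : A \to B$ essentially of finite type is a localized polynomial extension followed by a surjection. So for $A$ as in Theorem \ref{thm:tensor} and $B$ flat over $\K$, Theorems \ref{thm:finite} and \ref{thm:tensor} give $R_B \cong f^! R_A$.

\section{Formal Schemes and Analytic Spaces} \label{sec:global}

By a dualizing complex on a formal scheme, or on a rigid analytic space, we mean an object of $\D^{\mathrm{b}}_{\mathrm{coh}}$ that is locally the sheafification of a dualizing complex over the coordinate ring. For a finite morphism $f : X \to Y$, let $f^\flat$ be the functor $\mathrm{R}\mathcal{H}om_{\mathcal{O}_Y}(f_* \mathcal{O}_X, -)$, with values in complexes on $X$.

\begin{thm} \label{thm:global}
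Let $X$ be one of the following.
\begin{enumerate}
\item[(i)] A noetherian formal scheme, possibly an ordinary scheme, that is flat over a Gorenstein ring $\K$ of finite dimension with perfect residue fields. We assume that $\Omega^1_{X_0/\K}$ is coherent, where $X_0 \subset X$ is defined by an ideal of definition.
\item[(ii)] A quasi-compact quasi-separated rigid analytic space over a complete non-archimedean field $\K$.
\end{enumerate}
Then $X$ has a dualizing complex $\mathcal{R}_X$, together with isomorphisms from $\mathcal{R}_X|_U$ to the sheafification of $R_{\mathcal{O}(U)}$, for all affine or affinoid open sets $U$, that are compatible with restriction. These data are unique up to a unique isomorphism. For a finite morphism $f : X \to Y$ of such spaces there is a canonical isomorphism $\mathcal{R}_X \cong f^\flat \mathcal{R}_Y$, transitive in $f$.
\end{thm}

\begin{proof}
The rings $\mathcal{O}(U)$ are jet-finite, by Proposition \ref{prop:examples} and Example \ref{exa:list}. The restriction homomorphisms are jet-\'etale, by Lemma \ref{lem:etale}. Theorem \ref{thm:etale}(1) therefore gives gluing data for the sheafifications $\mathcal{R}_U$.

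We have $\mathrm{R}\mathcal{H}om(\mathcal{R}_U, \mathcal{R}_U) \cong \mathcal{O}_U$, so there are no negative local Ext sheaves. By \cite[3.2.2 and 3.2.4]{BBD}, these complexes glue uniquely, and so do morphisms between them. For finite $f$, the isomorphisms of Theorem \ref{thm:finite} agree on overlaps by Theorem \ref{thm:etale}(2), so they glue as well.
\end{proof}

For $\K = \F_p$ and $X$ an $F$-finite scheme, we recover the existence of a canonical dualizing complex and of a canonical isomorphism $\mathcal{R}_X \cong F^\flat \mathcal{R}_X$, both proved in \cite{BBST}.

We finish by removing flatness in the $p$-adic case. Take $\K = \Z$. Call a noetherian $p$-adic formal scheme $X$ \emph{$F$-finite} if $X \ot \F_p$ is $F$-finite.

\begin{thm} \label{thm:padic}
One can assign to every $F$-finite $p$-adic formal scheme $X$ a dualizing complex $\mathcal{R}_X$, compatibly with open immersions, together with transitive isomorphisms $\mathcal{R}_X \cong f^\flat \mathcal{R}_Y$ for finite morphisms $f : X \to Y$. For formal schemes flat over $\Z$, this is the assignment of Theorem \textup{\ref{thm:global}}.
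\end{thm}

\begin{proof}
A \emph{chart} of an open subset $U \subset X$ is a closed immersion $i : U \to V$, where $V$ is $F$-finite and flat over $\Z$. It gives a dualizing complex $\mathcal{R}_i := i^\flat \mathcal{R}_V$ on $U$.

\medskip \noindent
Step 1. Every affine open $U = \opn{Spf} A$ has a chart. By \cite[Remark 13.6]{Ga}, there is a surjection $B_0 \to A/pA$ with $B_0$ regular and $F$-finite. The cotangent complex of $B_0$ over $\F_p$ is the projective module $\Omega^1_{B_0/\F_p}$. So the obstructions of \cite[III.2]{Il} vanish. Hence $B_0$ lifts to a $p$-adically complete torsion-free ring $B$, and $B_0 \to A/pA$ lifts to $B \to A$. By completeness, $B$ is noetherian and $B \to A$ is surjective.

\medskip \noindent
Step 2. Given two charts $i_1 : U \to V_1$ and $i_2 : U \to V_2$, glue $V_1$ and $V_2$ along $U$. The result $V_{12}$ is locally $\opn{Spf} B$, with $B = B_1 \times_A B_2$. This ring is noetherian, torsion-free and $p$-adically complete. The kernels of the two projections $B \to B_j$ have product zero. So $B/pB$ is an extension of two finite modules over the $F$-finite rings $B_j/pB_j$, and hence is $F$-finite.

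Thus $i_{12} : U \to V_{12}$ is a chart. Theorem \ref{thm:global}, applied to the closed immersions $V_j \to V_{12}$, gives an isomorphism
\[ c_{12} : \mathcal{R}_{i_1} \cong \mathcal{R}_{i_{12}} \cong \mathcal{R}_{i_2} . \]
Its formation commutes with replacing $U$, $V_1$ and $V_2$ by compatible open subsets. Given a third chart, glue all three along $U$. Transitivity of traces shows that each $c_{ab}$ can be computed in this triple gluing. Hence $c_{23} \circ c_{12} = c_{13}$.

By \cite[3.2.4]{BBD}, the complexes $\mathcal{R}_i$ glue to a dualizing complex $\mathcal{R}_X$, unique up to a unique isomorphism. If $X$ is flat, its identity morphism is a chart.

\medskip \noindent
Step 3. Let $f : X \to Y$ be finite, given locally by $A \to A'$, and let $B \to A$ be a chart. Choose finitely many generators of $A'$ over $A$ and monic equations for them, and lift these equations to $B$. This gives a finite free $B$-algebra $B'$ that surjects onto $A'$. So locally $f$ extends to a finite morphism $V' \to V$ of charts. Theorem \ref{thm:global} for this morphism gives a local isomorphism $\mathcal{R}_X \cong f^\flat \mathcal{R}_Y$.

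Two such extensions $V'_j \to V_j$ glue to a finite morphism $V'_{12} \to V_{12}$. By transitivity of traces, the two local isomorphisms correspond under the isomorphisms $c_{12}$. So they agree, and they glue by \cite[3.2.2]{BBD}. Transitivity in $f$ can be checked locally, after extending two composable finite morphisms to charts. There it follows from Theorem \ref{thm:global}.
\end{proof}

\begin{thebibliography}{BBST}

\bibitem[AIL]{AIL} L.L. Avramov, S.B. Iyengar and J. Lipman, Reflexivity and rigidity for complexes, I: Commutative rings, Algebra Number Theory \textbf{4} (2010), 47--86.

\bibitem[AILN]{AILN} L.L. Avramov, S.B. Iyengar, J. Lipman and S. Nayak, Reduction of derived Hochschild functors over commutative algebras and schemes, Adv. Math. \textbf{223} (2010), 735--772.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque \textbf{100} (1982).

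\bibitem[BBST]{BBST} B. Bhatt, M. Blickle, K. Schwede and K. Tucker, $F$-finite schemes have a canonical dualizing complex, preprint, 2026.

\bibitem[BGR]{BGR} S. Bosch, U. G\"untzer and R. Remmert, ``Non-Archimedean Analysis'', Springer, 1984.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie alg\'ebrique, Publ. Math. IH\'ES \textbf{4} (1960), \textbf{11} (1961), \textbf{20} (1964).

\bibitem[Ga]{Ga} O. Gabber, Notes on some $t$-structures, in ``Geometric Aspects of Dwork Theory'', de Gruyter, 2004, 711--734.

\bibitem[Il]{Il} L. Illusie, ``Complexe Cotangent et D\'eformations I'', Lecture Notes in Math. \textbf{239}, Springer, 1971.

\bibitem[ILN]{ILN} S.B. Iyengar, J. Lipman and A. Neeman, Relation between two twisted inverse image pseudofunctors in duality theory, Compos. Math. \textbf{151} (2015), 735--764.

\bibitem[Ji]{Ji} A. Jiang, Grothendieck duality via diagonally supported sheaves, preprint, 2023.

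\bibitem[Ka]{Ka} T. Kawasaki, On arithmetic Macaulayfication of Noetherian rings, Trans. Amer. Math. Soc. \textbf{354} (2002), 123--149.

\bibitem[Ku]{Ku} E. Kunz, ``K\"ahler Differentials'', Vieweg, 1986.

\bibitem[LNS]{LNS} J. Lipman, S. Nayak and P. Sastry, ``Variance and Duality for Cousin Complexes on Formal Schemes'', Contemp. Math. \textbf{375}, AMS, 2005.

\bibitem[Ly]{Ly} S. Lyu, Formal lifting of dualizing complexes and consequences, Nagoya Math. J. (2025), doi:10.1017/nmj.2024.27.

\bibitem[Ma]{Ma} H. Matsumura, ``Commutative Ring Theory'', Cambridge Univ. Press, 1986.

\bibitem[RD]{RD} R. Hartshorne, ``Residues and Duality'', Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[RR]{RR} J.-P. Ramis and G. Ruget, Complexe dualisant et th\'eor\`emes de dualit\'e en g\'eom\'etrie analytique complexe, Publ. Math. IH\'ES \textbf{38} (1970), 77--91.

\bibitem[SS]{SS} G. Scheja and U. Storch, Differentielle Eigenschaften der Lokalisierungen analytischer Algebren, Math. Ann. \textbf{197} (1972), 137--170.

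\bibitem[VdB]{VdB} M. Van den Bergh, Existence theorems for dualizing complexes over non-commutative graded and filtered rings, J. Algebra \textbf{195} (1997), 662--679.

\bibitem[vdP]{vdP} M. van der Put, Serre duality for rigid analytic spaces, Indag. Math. (N.S.) \textbf{3} (1992), 219--235.

\bibitem[Ye1]{Ye1} A. Yekutieli, Smooth formal embeddings and the residue complex, Canad. J. Math. \textbf{50} (1998), 863--896.

\bibitem[Ye2]{Ye2} A. Yekutieli, The squaring operation for commutative DG rings, J. Algebra \textbf{449} (2016), 50--107.

\bibitem[YZ]{YZ} A. Yekutieli and J.J. Zhang, Rigid complexes via DG algebras, Trans. Amer. Math. Soc. \textbf{360} (2008), 3211--3248.

\end{thebibliography}

\end{document}
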